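\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sco}{\mathrm{sc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
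\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}
\title[Hecke categories of wildly ramified groups]{Hecke categories of wildly ramified groups in mixed and equal characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a finite extension of $\breve\bbQ_p$. When $G$ is tamely ramified, results of Bando, Yun--Zhu and Bartling--\c{C}ilo\u{g}lu identify its parahoric Hecke categories with those of a group over a Laurent series field. We prove such a monoidal equivalence for every $G$, both for \'etale sheaves and for \'etale motives. The main step is the construction of a single smooth group scheme, over a polynomial ring over $\bbZ$, that specializes to all parahoric group schemes of a given type. This also yields two-dimensional lifts of the parahoric group schemes of ramified odd unitary groups in residue characteristic $2$, the case left open by Fakhruddin, Haines, Louren\c{c}o and Richarz.
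\end{abstract}
\maketitle

\section{Introduction}

Let $k=\bar{\mathbb F}_p$, let $F$ be a finite extension of $W(k)[1/p]$, and let $\fO_F$ be its ring of integers. Let $G$ be a connected reductive group over $F$ and $\ff$ a facet of its building. The loop group $LG$ and its parahoric subgroup $P_\ff$ are functors on perfect $k$-algebras, and $LG/P_\ff$ is the Witt vector affine flag variety (see \cite{Zhu,BS}). The constructible $P_\ff$-equivariant sheaves on it form a monoidal category $\cH(G,\ff)$, the Hecke category.

For split $G$, a theorem of Bando \cite{Ban} compares $\cH(G,\ff)$ with its counterpart over $k((t))$. In this way results about Hecke categories that are proved over Laurent series fields become available for $p$-adic groups. The comparison has been extended to tamely ramified groups by Yun--Zhu \cite{YZ} for \'etale sheaves (see also \cite{LNVY}), and by Bartling--\c{C}ilo\u{g}lu \cite{BC} for \'etale motives. The wildly ramified case is left open in Remark 1.3 of \cite{BC}. In this article we remove the hypothesis on ramification.

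To explain the difficulty, we recall how the two characteristics have been connected.\\[4pt]
(a) For tamely ramified $G$, Pappas and Zhu \cite{PZ} extend the parahoric group scheme to a smooth affine group scheme over $\fO_F[t]$ that is reductive away from $t=0$. Levin \cite{Lev} treats Weil restrictions of such groups.\\[4pt]
(b) Following Louren\c{c}o \cite{Lou}, Fakhruddin, Haines, Louren\c{c}o and Richarz \cite{FHLR} construct lifts over $\fO_F[[t]]$ for wildly ramified groups that are simply connected or adjoint. They exclude ramified odd unitary groups when $p=2$. Those split by the square root of a uniformizer are treated in \cite{Lou}. For the other quadratic extensions, no lift of the root subgroups was known (see Remark 2.2 of \cite{FHLR}; local models for special parahorics of these groups are studied in \cite{Yan}).\\[4pt]
(c) Bando constructs a family of discrete valuation rings, over a perfect base, that has $\fO_F$ and $k[[t]]$ among its fibers. In \cite{BC} the group scheme of (a) is evaluated on this family.\\[4pt]
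Two things are therefore missing. One is a group scheme for the case excluded in (b). The other is a way of handling the center of $G$, since a wildly ramified torus has no evident deformation to characteristic $p$.

We now describe our results. An absolutely almost simple group over $F$, simply connected or adjoint, is determined by its split form and a totally ramified extension of degree $d\le3$. We work over the ring $R=\bbZ[u,a_1,\dots,a_{d-1}]$ that carries the universal Eisenstein polynomial
\[
v^d+u(1+a_1v+\dots+a_{d-1}v^{d-1}).
\]
For each facet $\ff$ we construct a smooth $R$-group scheme $\cG_\ff$ with the following property: its base change to any strictly Henselian discrete valuation ring, in which $u$ is a uniformizer and the polynomial is separable, is the parahoric group scheme of $\ff$ (see Theorem \ref{universal}). In particular, the lifts of (b) exist without exception (see Corollary \ref{lifts}).

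As in \cite{PZ,Lou,FHLR}, the group scheme is the solution of a birational group law on its big cell. Big cells are also used in \cite{Gan} to compare reductions of parahoric group schemes over close local fields. Our construction rests on two observations. First, for odd unitary groups one should move the origin of the apartment away from the Chevalley--Steinberg point, by half the valuation of the different. The filtrations of the root subgroups are then described by formulas that are the same for all quadratic extensions. Second, the group law only has to be checked at the primes of height one in $R$, where Bruhat--Tits theory provides it. No commutator formulas are needed.

Next, let $G$ be arbitrary, and let $L/F$ be a finite Galois extension that splits it. There is an extension $L'$ of $F'=k((t))$ with the same Galois group and the same tame character (see Lemma \ref{partner}). We require no agreement between the ramification filtrations. Let $G'$ be the quasi-split $F'$-group having the same based root datum and Galois action as $G$. We prove that there is a monoidal equivalence
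\[
\cH(G,\ff)\simeq\cH(G',\ff)
\]
that preserves stalks and standard objects (see Theorem \ref{main}). For simply connected groups we place the two affine flag varieties in a family over the affine line, using $\cG_\ff$ and Bando's rings. In general we do not deform the maximal torus. We only keep the quotient of its loop group by the pro-unipotent radical, which is the same on both sides. We work over $k$ throughout, and do not address descent to finite residue fields.

\section{Some recollections}

\subsection{Big cells of parahoric group schemes}\label{BT}
Let $O$ be a strictly Henselian discrete valuation ring with fraction field $K$ and normalized valuation $\omega$. Let $G$ be a quasi-split reductive $K$-group, $A$ a maximal split torus and $T$ its centralizer. We use the following facts from Chapter 4 of \cite{BT}.

A Chevalley--Steinberg system gives a parametrization $x_a$ of the root subgroup $U_a$ for each non-divisible relative root $a$, and a valuation $\varphi$ of the root datum. We take $x_{-a}$ to be the parametrization associated to $x_a$.

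\smallskip\noindent\textbf{Case I.} Suppose $2a$ is not a root. Then $U_a(K)=\{x_a(\zeta):\zeta\in K_a\}$ for a finite extension $K_a/K$, and $\varphi_a(x_a(\zeta))=\omega(\zeta)$. For $\zeta\ne0$, the following element normalizes $A$:
\begin{equation}\label{m1}
x_{-a}(\zeta^{-1})\,x_a(\zeta)\,x_{-a}(\zeta^{-1}).
\end{equation}

\noindent\textbf{Case II.} Suppose $2a$ is a root. Then there is a quadratic extension $K_a/K_{2a}$, and $U_a(K)$ consists of the $x_a(\xi,\eta)$ with $\xi,\eta\in K_a$ and $\Tr\eta=\Nm\xi$. We have $\varphi_a(x_a(\xi,\eta))=\frac12\omega(\eta)$. For $\eta\neq0$, the following element normalizes $A$:
\begin{equation}\label{m2}
x_{-a}(\xi/\eta,1/\bar\eta)\,x_a(\xi,\eta)\,x_{-a}(\xi/\bar\eta,1/\bar\eta).
\end{equation}

The parahoric group scheme $\cP_z$ of a point $z$ of the apartment is smooth and affine with connected fibers. It has an open subscheme
\[
\prod_{a<0}\cU_{a,z}\times\cT\times\prod_{a>0}\cU_{a,z},
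\]
its big cell. The products run over the non-divisible roots, in any order. Each $\cU_{a,z}$ is smooth and affine, and $\cU_{a,z}(O)$ is the filtration subgroup of $U_a(K)$ defined by $z$. If $T$ is a product of tori $\Res_{E/K}\bbG_m$, then $\cT$ is the product of the $\Res_{\fO_E/O}\bbG_m$. Finally, a smooth affine $O$-scheme is determined by its generic fiber and its set of $O$-points (Section 1.7 of \cite{BT}).

\subsection{Birational group laws}\label{AW}
Let $X$ be a smooth, separated, faithfully flat scheme of finite presentation over a base. A birational group law on $X$ is \emph{strict} if it is defined on an open $V\subset X\times X$ with the following properties: the maps $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(xy,y)$ are open immersions on $V$, and $V$ and its two images are dense in the fibers of both projections. A strict law comes from a smooth separated group scheme that contains $X$ as a fiberwise dense open subscheme. This group scheme is unique up to unique isomorphism (Theorem 6.6/1 and Proposition 5.1/3 of \cite{BLR}).

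Let $\cG$ be a smooth separated group scheme with connected fibers and affine generic fiber over a normal Noetherian domain. Then $\cG$ is quasi-affine (VII 2.2 of \cite{Ray}). It is affine if the base is Dedekind (Proposition 2.3.1 of \cite{Ana}). If the base is regular of dimension $2$, then $\Spec\Gamma(\cG,\cO_\cG)$ is a smooth affine group scheme with identity component $\cG$ (VII 3.1 of \cite{Ray}).

\subsection{Hecke categories}\label{coeff}
From Section \ref{sc} on, $k$-schemes are perfect. The symbols $\bbA^n$, $\bbP^1$, $\bbG_m$ and the words smooth and proper are then understood up to perfection. A proper map that is injective on geometric points is a closed immersion \cite{BS}.

We write $D(-)$ for one of the following theories: \'etale motives with coefficients in $\bbZ[1/p]$, as in \cite{BC}, or \'etale sheaves with coefficients in $\bbZ/\ell^n$, $\bbZ_\ell$ or $\bbQ_\ell$, where $\ell\ne p$. We use the six operations, base change, localization and \'etale descent, together with the following properties.
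\begin{itemize}
\item Pullback along $Z\times\bbA^1\to Z$ is fully faithful.
\item If $f$ is smooth of relative dimension $n$, then $f^*$ has the left adjoint $f_\sharp=f_!(n)[2n]$.
\item Equivariant categories are defined by descent. They do not change when one divides by a connected unipotent normal subgroup that acts trivially (see Section 2.2 of \cite{RS}).
\end{itemize}
The category $\cH(G,\ff)$ consists of the $P_\ff$-equivariant objects on $LG/P_\ff$ that are constructible with bounded support. Convolution is given by pullback and proper pushforward along
\begin{equation}\label{conv}
(P_\ff\backslash LG/P_\ff)^2\longleftarrow P_\ff\backslash LG\times^{P_\ff}LG/P_\ff\longrightarrow P_\ff\backslash LG/P_\ff .
\end{equation}

\section{Parahoric group schemes over the ring of Eisenstein polynomials}

\subsection{The universal group}
Let $d\in\{1,2,3\}$. Put
\[
R=\bbZ[u,a_1,\dots,a_{d-1}],\qquad \theta=1+a_1v+\dots+a_{d-1}v^{d-1},\qquad S=R[v]/(v^d+u\theta).
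\]
In $S$ the element $\theta$ divides $v^d$ and is congruent to $1$ modulo $v$, so it is a unit. Hence $S=\bbZ[a_1,\dots,a_{d-1},v,\theta^{-1}]$ is regular. We have
\begin{equation}\label{uv}
u=-\theta^{-1}v^d,\qquad \Nm(v)=(-1)^du.
\end{equation}
Let $\Delta\in R$ be $u$ times the discriminant of $S/R$.

Fix a pinned, split, almost simple group over $\bbZ$ that is simply connected or adjoint, and a faithful action of the symmetric group on $d$ letters on its Dynkin diagram. Twisting by the \'etale algebra $S[1/\Delta]$ gives a quasi-split group $\underline G$ over $R[1/\Delta]$. Its maximal torus extends to an $R$-group $\cT$, which is a product of copies of $\bbG_m$ and $\Res_{S/R}\bbG_m$. Let $A\subset\cT$ be the product of the corresponding copies of $\bbG_m$. Let $\cT_\ad$ be the analogue of $\cT$ for the adjoint group. A Chevalley--Steinberg system of the split group gives parametrizations $x_a$ over $R[1/\Delta]$, as in Section \ref{BT}. In Case I the parameter $\zeta$ runs over $S_a[1/\Delta]$, where $(S_a,\varpi_a,e_a)$ is either $(R,u,1)$ or $(S,v,d)$.

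\subsection{The root subgroups}\label{roots}
If the relative root system is reduced, we put $\zeta^o=\zeta$ for every root.

Otherwise $d=2$, and the non-divisible roots are $\pm\epsilon_i$ and $\pm\epsilon_i\pm\epsilon_j$. Put $\delta=v-\bar v$. Then $\Tr(1/\delta)=0$ and $\Tr(v/\delta)=1$. So the solutions $\eta$ of $\Tr\eta=\Nm\xi$ are the elements $(\Nm(\xi)v+y)/\delta$ with $y$ in the base ring. We define \emph{normalized coordinates} $(\xi,y)$ on $U_{\epsilon_i}$ and on $U_{-\epsilon_i}$ by the maps
\[
(\xi,y)\mapsto x_{\epsilon_i}\Big(\xi,\ \frac{\Nm(\xi)v+y}{\delta}\Big),\qquad
(\xi,y)\mapsto x_{-\epsilon_i}\Big(\delta\xi,\ \Nm(\delta)\,\frac{\Nm(\xi)v+y}{\delta}\Big).
\]
For the roots $\epsilon_i+\epsilon_j$, $\epsilon_i-\epsilon_j$ and $-\epsilon_i-\epsilon_j$, the normalized coordinate $\zeta^o$ of $x_a(\zeta)$ is $\delta\zeta$, $\zeta$ and $\delta^{-1}\zeta$ respectively. For $a=\pm\epsilon_i$ we put $e_a=4$.

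For $m\in\bbZ$, let $\cU_{a,m}$ be the affine space over $R$ attached to the following free module, in normalized coordinates:
\begin{equation}\label{modules}
\varpi_a^mS_a\quad\text{in Case I},\qquad\qquad v^{\lfloor m/2\rfloor}S\oplus u^{\lceil m/2\rceil}R\quad\text{in Case II}.
\end{equation}
Let $\cA=X_*(A)\otimes\mathbb R$, with walls $\{e_aa=m\}$ for $m\in\bbZ$. For a facet $\ff\subset\cA$, choose $z\in\ff$ and put $m_a=\lceil-e_aa(z)\rceil$. Define
\[
\cX_\ff=\prod_{a<0}\cU_{a,m_a}\times\cT\times\prod_{a>0}\cU_{a,m_a}.
\]
This is a smooth affine $R$-scheme with geometrically integral fibers. Over $R[1/\Delta]$ it is the big cell of $\underline G$, and over $R[1/u]$ it does not depend on $\ff$.

\subsection{The group scheme}
\begin{theorem}\label{universal}
There is a smooth quasi-affine $R$-group scheme $\cG_\ff$ with connected fibers, containing $\cX_\ff$ as an open subscheme, with the following properties.
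\begin{enumerate}
\item We have $\cG_\ff[1/\Delta]=\underline G$, and $\cG_\ff[1/u]$ is independent of $\ff$. The conjugation action of $\cT_\ad$ extends to $\cG_\ff$.
\item Let $O$ be a strictly Henselian discrete valuation ring with fraction field $K$, and let $R\to O$ send $u$ to a uniformizer and $\Delta$ to a non-zero element. Then $\cA$, with its walls, is identified with the apartment of $\underline G_K$, and $\cG_\ff\otimes_RO$ is the parahoric group scheme of $\ff$.
\item Let $\fS$ be a complete regular local ring of dimension $2$ with algebraically closed residue field. Let $R\to\fS$ send $u$ to a regular parameter and $\Delta$ to a non-zero element. Then $\cG_\ff\otimes_R\fS$ is affine.
\end{enumerate}
\end{theorem}

We first identify $\cX_\ff$ over discrete valuation rings. Applied to the primes of height one in $R$, this gives the group law. Applied to the rings in (2), it identifies the specializations.

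\begin{lemma}\label{dvr}
Let $O$ be a strictly Henselian discrete valuation ring with fraction field $K$, and let $R\to O$ send $\Delta$ to a non-zero element.
\begin{enumerate}
\item If $u$ maps to a uniformizer, then $\cA$ is identified with the apartment of $\underline G_K$, and $\cX_\ff\otimes O$ is the big cell of the parahoric group scheme of $\ff$.
\item If $u$ maps to a unit and $S_O=S\otimes_RO$ is normal, then $\cX_\ff\otimes O$ is the big cell of a parahoric group scheme of $\underline G_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $S_O$ is the ring of integers of $S\otimes K$, so $\cT\otimes O$ is the required model of the torus. By Section \ref{BT}, it remains to compare the $O$-points of the root subgroup schemes.

Suppose first that $S_O$ is a discrete valuation ring, as it is in (1). If the root system is reduced, put $\varphi^o=\varphi$. Otherwise let $\varphi^o$ be the translate of $\varphi$ by the vector on which every $\epsilon_i$ takes the value $\frac12\omega(\delta)$. We take $\varphi^o$ as the origin of the apartment. By the choice of the normalized coordinates,
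\[
\varphi_a^o=\omega(\zeta^o)\quad\text{in Case I},\qquad\qquad \varphi^o_a=\tfrac12\,\omega\big(\Nm(\xi)v+y\big)\quad\text{in Case II}.
\]

In (1) we have $\omega(v)=1/d$. In Case I, it follows that $\varphi_a^o\ge m/e_a$ if and only if $\zeta^o\in\varpi_a^m(S_a\otimes O)$. In Case II, the valuations of $\Nm(\xi)v$ and $y$ lie in $\frac12+\bbZ$ and $\bbZ$ respectively. So $\varphi_a^o\ge m/4$ if and only if
\[
\omega(\Nm\xi)\ge(m-1)/2\quad\text{and}\quad\omega(y)\ge m/2.
\]
Since $\omega(\Nm\xi)$ is the $v$-adic order of $\xi$, this says that $\xi\in v^{\lfloor m/2\rfloor}S_O$ and $y\in u^{\lceil m/2\rceil}O$. Thus $\varphi^o_a$ has value set $e_a^{-1}\bbZ$, and the filtration subgroups are the $\cU_{a,m}(O)$. This proves (1).

In (2), the scheme $\cU_{a,m}\otimes O$ does not depend on $m$. We claim that its $O$-points are given by $\varphi_a^o\ge0$. This is clear in Case I. In Case II, since $1,v$ is a basis of $S_O$, the element $\Nm(\xi)v+y$ is integral if and only if $\Nm\xi$ and $y$ are, that is, if and only if $\xi\in S_O$ and $y\in O$. So we obtain the big cell attached to the origin.

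Two possibilities remain in (2). If $S_O$ is \'etale over $O$, then $\Delta$ is a unit and $\cX_\ff\otimes O$ is the big cell of the reductive group scheme $\underline G_O$. Otherwise $d=3$ and $S_O=O\times O'$, with $O'$ a discrete valuation ring. Each $U_a$ with $S_a=S$ is then a product of two root subgroups for a maximal split torus of $\underline G_K$. The condition $\zeta\in S_O$ says that $\varphi\geq0$ on both factors. So we obtain the big cell attached to the Chevalley--Steinberg point.
\end{proof}

\begin{lemma}\label{strict}
The multiplication of $\underline G$ defines a strict birational group law on $\cX=\cX_\ff$ over $R$.
\end{lemma}

\begin{proof}
Let $2\rho$ be the sum of the positive absolute roots. On the generic fiber of $\underline G$, a matrix coefficient of the representation of highest weight $2\rho$ gives a function $f$ with $f(n^-tn^+)=(2\rho)(t)$. Its non-vanishing locus is the big cell. The restriction of $f$ to $\cX$ is a character of $\cT$, hence a unit.

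Let $\mathfrak p$ be a prime of height one in $R$, and let $O$ be the strict Henselization of $R_{\mathfrak p}$. In $O$ the element $u$ is a unit or a uniformizer, and $S_O$ is normal because $S$ is regular. By Lemma \ref{dvr}, $\cX_O$ is the big cell of a parahoric group scheme $\cP$. The function $f$ is regular on the generic fiber of $\cP$ and on $\cX_O$, hence on the normal scheme $\cP$. The affine open $\cX_O$ has complement of codimension at least $2$ in the normal affine scheme $\{f\neq0\}\subset\cP$. Therefore $\cX_O=\{f\ne0\}$.

Let $\mu(x,y)$ be one of the words $xy$, $x^{-1}y$, $xy^{-1}$. Every point of codimension one of $\cX\times_R\cX$ lies over a prime of height at most one. By the previous paragraph, $f\circ\mu$ is regular at all these points. Since $\cX\times_R\cX$ is normal, $f\circ\mu$ is regular everywhere. Let $V_\mu$ be its non-vanishing locus. The previous paragraph also shows that the rational map $\mu$ from $V_\mu$ to the affine scheme $\cX$ is defined in codimension one. So it is a morphism.

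Identities between these morphisms can be checked generically. Hence $(x,y)\mapsto(x,xy)$ is an isomorphism $V_{xy}\to V_{x^{-1}y}$, with inverse $(x,y)\mapsto(x,x^{-1}y)$. In the same way $(x,y)\mapsto(xy,y)$ is an isomorphism $V_{xy}\to V_{xy^{-1}}$, and the law is associative. For every point $x$ of $\cX$ we have
\[
(x,1),(1,x)\in V_{xy},\qquad (x,x)\in V_{x^{-1}y}\cap V_{xy^{-1}}.
\]
The fibers of the two projections are irreducible, so the three open sets are dense in each of them.
\end{proof}

\subsubsection{Proof of Theorem \ref{universal}}
Let $\cG_\ff$ be the group scheme provided by Lemma \ref{strict} and Section \ref{AW}. It has connected fibers and is quasi-affine. The first two assertions of (1) follow from uniqueness, and (2) follows from uniqueness and Lemma \ref{dvr}. The conjugation map $\cT_\ad\times\cX_\ff\to\cX_\ff$ is defined in codimension one by Lemma \ref{dvr}, since bounded elements of the adjoint torus preserve the filtration subgroups. So it is defined everywhere, and it extends to $\cG_\ff$ by uniqueness.

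For (3) we study the affine hull, as in \cite{PZ}. Let $W_\ff\subset\operatorname{Aut}(A)$ be generated by the reflections attached to the walls containing $\ff$. Any map from $R/(u)$ to an algebraically closed field $\kappa$ lifts to a map $R\to\kappa[[u]]$ with $\Delta\ne0$; for $d>1$ it suffices to lift $a_1$ to a non-zero element. So (2) shows that in every geometric fiber of $\cG_\ff$ over $\{u=0\}$, the torus $A$ is maximal and has Weyl group $W_\ff$.

Put $\cG=\cG_\ff\otimes\fS$ and let $\cG^{\mathrm{af}}$ be its affine hull. This is a smooth affine group scheme with identity component $\cG$, and it agrees with $\cG$ over the primes of height at most one. We must show that its closed fiber is connected. Let $g$ be a rational point of that fiber. After multiplying $g$ by a point of $\cG$, we may assume that it normalizes $A$. Let $w$ be the automorphism it induces. The subscheme of $\cG^{\mathrm{af}}$ of elements inducing $w$ on $A$ is smooth (Expos\'e XI, Section 5 of \cite{SGA3}), so $g$ lifts to a section of it. Evaluating this section at the prime $(u)$ shows that $w\in W_\ff$.

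After multiplying $g$ by another point of $\cG$, we may therefore assume that $w=1$. Now $g$ lifts to a section $h$ of the centralizer of $A$. Over a prime of height at most one, this centralizer is smooth with connected fibers and contains $\cT$ as an open subgroup, so it equals $\cT$. Since $\cT$ is affine and $\fS$ is normal, $h\in\cT(\fS)$. Hence $g$ lies in $\cG$.\qed

\subsection{Two-dimensional lifts}\label{liftsec}
Let $K$ be a complete discretely valued field with residue field $k$. Let $G$ be an absolutely almost simple $K$-group that is simply connected or adjoint. By Steinberg's theorem $G$ is quasi-split, so it is the twist of its split form by a separable extension $E/K$ of degree $d\le3$. This extension is totally ramified. The minimal polynomial of a uniformizer $v$ of $E$ defines a map $R\to\fO_K$ with $S\otimes\fO_K=\fO_E$ and $\underline G_K=G$. The image of $u$ is the uniformizer $\varpi=(-1)^d\Nm_{E/K}(v)$.

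\begin{corollary}\label{lifts}
Let $\cP_\ff$ be a parahoric group scheme of $G$. We allow $p=2$ and $G$ of odd unitary type.
\begin{enumerate}
\item If $K$ has characteristic $0$, there is a smooth affine $\fO_K[[t]]$-group scheme with connected fibers whose specialization along $t\mapsto\varpi$ is $\cP_\ff$. Its base changes to $k[[t]]$ and $\bar K[[t]]$ are parahoric group schemes of reductive groups, attached to the same facet of $\cA$.
\item If $K=k((\varpi))$, then $\cP_\ff$ lifts to a smooth affine $W(k)[[\varpi]]$-group scheme with connected fibers. Its base change to $\overline{W(k)[1/p]}[[\varpi]]$ is the parahoric group scheme attached to the same facet.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), send $u$ to $t$, and send each $a_i$ to a power series taking the given value at $t=\varpi$. If $d>1$, we add $t-\varpi$ to the image of $a_1$ if necessary, so that its reduction in $k[[t]]$ is non-zero. The Eisenstein polynomial is then separable over $k((t))$. For (2), lift the $a_i$ arbitrarily. In both cases apply Theorem \ref{universal}.
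\end{proof}

\section{Families of affine flag varieties; the simply connected case}\label{sc}

In this section $\underline G$ is simply connected. Let $K$ be a finite extension of $W(k)[1/p]$, and let $K'$ be a Laurent series field over $k$. Let $R\to\fO_K$ and $R\to\fO_{K'}=k[[u]]$ be two maps as in Section \ref{liftsec}. Write $-\pi$ for the image of $u$ in $K$, and assume that it is algebraic over $\bbQ_p$. Let $b_i\in\fO_K$ be the image of $a_i$, and let $b_i'\in W(k)[[u]]$ lift the image of $a_i$ in $k[[u]]$.

\subsection{The loop group}
Let $B=\bbA^1$, with coordinate $\lambda$. For a perfect $k[\lambda]$-algebra $C$, consider Bando's ring
\[
\cO(C)=\big(\fO_K\otimes_{W(k)}W(C)\big)[[u]]\big/(\pi+[\lambda]u).
\]
It is $u$-adically complete and $u$-torsion free, and $\cO(C)/u=C$. So each element is uniquely of the form $\sum_{n\geq0}[c_n]u^n$. We make $\cO(C)$ an $R$-algebra by
\[
u\mapsto u,\qquad a_i\mapsto[\lambda]b_i+[1-\lambda]b_i'.
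\]
At $\lambda=1$ and $\lambda=0$ we recover $\fO_K$ and $\fO_{K'}$. If $C$ is an algebraically closed field, then $\cO(C)$ is a discrete valuation ring with uniformizer $u$, of characteristic $0$ unless $\lambda=0$. Hence $\Delta\ne0$ in it, and Theorem \ref{universal}(2) applies at every geometric point of $B$. Define
\[
\cL G(C)=\cG_\ff(\cO(C)[1/u]),\qquad P_\ff(C)=\cG_\ff(\cO(C)).
\]
The first functor does not depend on $\ff$. The second is the inverse limit of the smooth affine $B$-groups $C\mapsto\cG_\ff(\cO(C)/u^n)$. For $n=1$ this is the perfection of a smooth affine $k[\lambda]$-group, and the kernels of the transition maps are vector groups.

\begin{lemma}\label{pointwise}
An element of $\cL G(C)$ lies in $P_\ff(C)$ if it does so at every geometric point of $\Spec C$.
\end{lemma}

\begin{proof}
Since $C$ is reduced, an element $\sum[c_n]u^n$ of $\cO(C)[1/u]$ that is integral at every geometric point is integral. So the given element extends to an $\cO(C)$-point of the affine hull of $\cG_\ff$. Modulo $u$, this point lies in the open subscheme $\cG_\ff$. As $u$ is in the Jacobson radical, the whole point does.
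\end{proof}

\subsection{The flag variety}
Fix an alcove $\fa\subset\cA$. From now on all facets lie in its closure. Put $I=P_\fa$; by Lemma \ref{pointwise}, $I\subset P_\ff$. Let $W$ be the affine Weyl group of $\cA$ and $W_\ff$ the subgroup fixing $\ff$. We represent the elements of $W/W_\ff$ by their representatives of minimal length. For a simple reflection $s$, let $P_s$ be the group attached to the corresponding wall of $\fa$.

For an affine root $\alpha=a+m/e_a$, define $x_\alpha:\bbA^1\times B\to\cL G$ in normalized coordinates as follows. In Case I it is $c\mapsto[c]\varpi_a^m$. In Case II it is
\[
c\mapsto(0,[c]u^j)\quad\text{if }m=2j,\qquad\qquad c\mapsto([c]v^j,0)\quad\text{if }m=2j+1.
\]
Let $c$ be invertible, and apply \eqref{m1} or \eqref{m2} to $x_\alpha(c)$. The factors $\delta$ cancel from the normalized coordinates of the two outer terms. By \eqref{uv}, these terms have level $-m$ and leading coefficient $\pm c^{-1}$, with signs independent of $\lambda$. For instance, if $a=\epsilon_i$ and $m=2j+1$, then $\xi=[c]v^j$ and $\eta=[c]^2u^jv/\delta$, and so
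\[
\xi/\eta=\delta\cdot[c]^{-1}(-\theta)^jv^{-j-1}.
\]
Taking $c=1$ and $\alpha$ simple, we obtain an element $n_s\in\cG_\ff(R[1/u])$ that represents the reflection $s=s_\alpha$ in every fiber. Applying the same computation to $x_{-\alpha}(c)$ gives, in every geometric fiber,
\begin{equation}\label{glue}
x_{-\alpha}(c)\,I=x_\alpha(\pm c^{-1})\,n_s\,I .
\end{equation}
For each $w\in W$ choose a reduced expression $w=s_1\cdots s_r$, and put $n_w=n_{s_1}\cdots n_{s_r}$.

\begin{proposition}\label{flag}
The \'etale quotient $\Fl_\ff=\cL G/P_\ff$ is an increasing union of proper $B$-schemes, on each of which $P_\ff$ acts through a quotient of finite level. It has a stratification by locally closed subschemes $Y_w^\circ$, for $w\in W/W_\ff$, with the following properties.
\begin{enumerate}
\item We have $Y_w^\circ\cong\bbA^{r}\times B$. Its fibers are the $I$-orbits of $n_w$, and the orbit map $I\to Y_w^\circ$ has a section.
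\item The Demazure variety $Z_w=P_{s_1}\times^I\dots\times^IP_{s_r}/I$ is smooth and proper over $B$. The product map $b_w:Z_w\to\Fl_\ff$ is an isomorphism over $Y_w^\circ$, and its image is the union of the $Y_{w'}^\circ$ with $w'\le w$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functor of $\cO(C)$-lattices in a free $\cO(C)[1/u]$-module is an increasing union of proper $B$-schemes (Theorem 3.26 of \cite{Ban}; see also Section 2 of \cite{BC}). Let $\Gr$ be the product, over the vertices $z$ of $\ff$, of copies of this functor for the module $\Lie\cG_\ff\otimes\cO(C)[1/u]$. The group $\cL G$ acts on $\Gr$ through the adjoint representation. Let $\Lambda_\ff$ be the point $(\Lie\cG_z\otimes\cO(C))_z$.

In a geometric fiber, the stabilizer of $\Lie\cG_z$ is bounded and contains $P_z$. The latter is a maximal bounded subgroup, because $\underline G$ is simply connected. So the stabilizer of $\Lambda_\ff$ is $\bigcap_zP_z=P_\ff$ in every fiber. By Lemma \ref{pointwise} the same holds on $C$-points. Hence $\Fl_\ff$ is a subsheaf of $\Gr$.

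By \eqref{glue}, the maps $c\mapsto x_\alpha(c)n_s\Lambda_\fa$ and $c\mapsto x_{-\alpha}(c)\Lambda_\fa$ glue to a map defined on $\bbP^1\times B$. In each fiber it is injective with image $P_s\Lambda_\fa$, so it is a closed immersion. Since perfect rings are reduced, the orbit map of $P_s$ factors through it. Thus $P_s/I=\bbP^1\times B$, and $P_s\to P_s/I$ has Zariski local sections. It follows that $Z_w$ is an iterated locally trivial $\bbP^1$-fibration, and so is smooth and proper over $B$.

Let $Y_w\subset\Gr$ be the image of $Z_w$, which is closed. Let $Y_w^\circ$ be the complement in it of the $Y_{w'}$ with $w'<w$. By the Bruhat decomposition in the fibers, the preimage of $Y_w^\circ$ in $Z_w$ is the open chart
\[
(c_1,\dots,c_r)\mapsto\big(x_{\alpha_1}(c_1)n_{s_1},\dots,x_{\alpha_r}(c_r)n_{s_r}\big),
\]
and this chart maps bijectively to $Y_w^\circ$. The map is proper, hence an isomorphism. The product of the entries lies in $In_w$ by Lemma \ref{pointwise}, which gives the section in (1).

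It remains to see that $\Fl_\ff=\bigcup_wY_w$. A bounded part of $\Gr$ meets only finitely many $Y_w^\circ$. So the orbit map of $\cL G$ factors through $\bigcup_wY_w$, as one checks on geometric points. It has sections locally on the proper covers $Z_w$, and is therefore a $P_\ff$-torsor for the $v$-topology. On perfect schemes, vector bundles satisfy $v$-descent and have no higher $v$-cohomology on affines (Theorem 4.1 of \cite{BS}). The first fact shows that the torsor is \'etale locally trivial at level one. The second allows us to lift a trivialization through all levels. Finally, a sufficiently deep congruence subgroup of $P_\ff$ acts trivially on any bounded part of $\Gr$.
\end{proof}

\section{Families of affine flag varieties; the general case}\label{general}

Let $G$ be a connected reductive group over $F$, and let $T$ be the centralizer of a maximal split torus. Let $L/F$ be a finite Galois extension splitting $G$, with group $\Gamma$. Choose a uniformizer $\varpi_L$ that is algebraic over $\bbQ_p$. The \emph{tame character} $\chi:\Gamma\to k^\times$ sends $\gamma$ to the residue of $\gamma(\varpi_L)/\varpi_L$.

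\subsection{The group in equal characteristic}
The next lemma is standard, and we include a proof for completeness.

\begin{lemma}\label{partner}
There is a Galois extension $L'$ of $F'=k((t))$ with an isomorphism $\Gal(L'/F')\cong\Gamma$ under which its tame character is $\chi$.
\end{lemma}

\begin{proof}
Let $\Gamma_1$ be the wild inertia subgroup. Realize $\Gamma/\Gamma_1$ by a tame extension with tame character $\chi^{|\Gamma_1|}$. Suppose that this has been extended to a surjection $\Gal(F'_s/F')\to\Gamma/Q$, where $1\ne Q\subset\Gamma_1$. Choose $Q'\subset Q$, normal in $\Gamma$, such that $M=Q/Q'$ is an irreducible $\mathbb F_p[\Gamma]$-module. Then $\Gamma_1$ acts trivially on $M$.

Since $F'$ has cohomological dimension one, the surjection lifts to $\Gamma/Q'$. Up to conjugation by $M$, the lifts form a torsor under $H^1(F',M)$. This group is infinite, by Artin--Schreier theory over the tame extension. A lift that is not surjective factors through one of the finitely many sections of $\Gamma/Q'\to\Gamma/Q$. So some lift is surjective, and we conclude by induction. The tame character of the resulting extension is $\chi$, since its $|\Gamma_1|$-th power is $\chi^{|\Gamma_1|}$.
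\end{proof}

Fix such an extension $L'$ and a uniformizer $\varpi_{L'}$. Let $G'\supset T'$ be the quasi-split $F'$-group and torus defined by the based root datum of $G$ with its action of $\Gamma$.

For a torus $T$ over $F$ or $F'$, let $\bT$ be the quotient of $LT$ by the pro-unipotent radical of its identity component. Then $\bT^0$ is a torus, and $\pi_0(\bT)=X_*(T)_\Gamma$.

\begin{lemma}\label{torus}
For tori $T$ split by $L$ there are isomorphisms $\bT\cong\bT'$, functorial in $T$. If $T=\Res_{E/F}\bbG_m$ with $E\subset L$, the isomorphism is the identity on $k^\times$ and sends $\Nm_{L/E}\varpi_L$ to $\Nm_{L'/E'}\varpi_{L'}$.
\end{lemma}

\begin{proof}
The residue field is algebraically closed, so $L^\times$ is a cohomologically trivial $\Gamma$-module. Hence so is $T(L)=X_*(T)\otimes L^\times$ (see IX.8 and X.7 of \cite{Ser}). The norm therefore identifies $T(F)$ with the coinvariants $T(L)_\Gamma$. The same holds after any algebraically closed extension of $k$.

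The image of $X_*(T)\otimes(1+\varpi_L\fO_L)$ in $LT$ is connected and pro-unipotent. The quotient of $LT$ by this image is
\[
\big(X_*(T)\otimes(\bbG_m\times\varpi_L^{\bbZ})\big)_\Gamma,\qquad\text{where }\gamma(c\,\varpi_L^n)=c\,\chi(\gamma)^n\varpi_L^n .
\]
The identity component of this quotient is a torus, so the quotient is $\bT$. The same description applies to $\bT'$.
\end{proof}

\subsection{The family}
Write $G_\sco=\prod_j\Res_{F_j/F}G_j$, where $G_j$ is absolutely almost simple and is defined by an extension $E_j/F_j$ of degree at most $3$ inside $L$. There is a matching decomposition of $G'_\sco$. We apply Section \ref{sc} to each pair $(G_j,G_j')$, using the uniformizers $\Nm_{L/E_j}\varpi_L$ and $\Nm_{L'/E'_j}\varpi_{L'}$. Taking products over $B$, we obtain a group $\cL G_\sco$ with fibers $LG_\sco$ at $1$ and $LG'_\sco$ at $0$. We also obtain an identification of the two apartments, and subgroups $P_{\sco,\ff}$. In the same way the schemes $\cT$ and $\cT_\ad$ give groups $\cL T_\sco$ and $\cL T_\ad$, and $\cL T_\ad$ acts on $\cL G_\sco$.

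Taking the leading coefficient and the order of a unit, with respect to $u$ or $v$, gives surjections
\[
\cL T_\sco\to\bT_\sco\times B,\qquad \cL T_\ad\to\bT_\ad\times B.
\]
At $\lambda=0$ and $\lambda=1$ they are compatible with Lemma \ref{torus}, by our choice of uniformizers. The map $\cT\to\cT_\ad$ is an integral combination of identities, norms, inclusions and their composites. By \eqref{uv}, the inclusion and the norm act on pairs (leading coefficient, order) by
\[
(c,n)\mapsto((-1)^nc,\,dn),\qquad(c,n)\mapsto((-1)^{dn}c^d,\,n).
\]
These formulas do not involve $\lambda$. So $\cL T_\sco\to\cL T_\ad$ lies over the constant map $\bT_\sco\to\bT\to\bT_\ad$. We may therefore define
\[
\widetilde T=\bT\times_{\bT_\ad}\cL T_\ad,\qquad \bG=(\cL G_\sco\rtimes\widetilde T)/\cL T_\sco ,
\]
where $\cL T_\sco$ is embedded antidiagonally.

Let $\widetilde T^0$ be the preimage of $\bT^0$. Let $\bP_\ff\subset\bG$ be the image of $P_{\sco,\ff}\rtimes\widetilde T^0$, and put $\bI=\bP_\fa$. Dividing both factors by congruence subgroups presents $\bP_\ff$ as an inverse limit of smooth $B$-groups. The special fiber of an Iwahori group scheme equals its big cell. So the coordinates \eqref{modules} show that the image of $\bI$ in each of these quotients is, as a scheme, the product of $\bT^0\times B$ with an affine space.

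The group $\pi_0(\bT_\sco)$ is torsion free, so it injects into $\pi_0(\bT)$. Let $\Omega$ be the cokernel. Every point of $\bT(k)$ lifts to a section of $\widetilde T$, by using monomials in $u$ and $v$. Such a section acts on $\cA$ by a translation that is independent of $\lambda$. After multiplying by a suitable $n_w$, we can represent each element of $\Omega$ by a section $\tau$ of $\bG$ that stabilizes $\fa$. By Lemma \ref{pointwise}, $\tau$ normalizes $\bI$, and
\[
\bG/\bP_\ff=\coprod_{\tau\in\Omega}\cL G_\sco/P_{\sco,\tau\ff}.
\]
From now on $\Fl_\ff$ denotes $\bG/\bP_\ff$, and $W$ denotes the semidirect product of the affine Weyl group with $\Omega$. This is the Iwahori--Weyl group of both $G$ and $G'$. Proposition \ref{flag} holds for $\Fl_\ff$. For $w=s_1\cdots s_r\tau$ we put $n_w=n_{s_1}\cdots n_{s_r}\tau$, and $b_w$ is the product map followed by right multiplication by $\tau$.

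\section{Comparison of Hecke categories}

\begin{theorem}\label{main}
Let $G$ be any connected reductive group over $F$, and let $G'$ be as in Section \ref{general}. Let $D$ be any of the theories in Section \ref{coeff}. For every facet $\ff$ there is a monoidal equivalence of stable $\infty$-categories
\[
\cH(G,\ff)\simeq\cH(G',\ff).
\]
Corresponding objects have isomorphic stalks at each $w\in W$. The extensions by zero of the unit objects on corresponding orbits correspond to each other.
\end{theorem}

We will introduce a monoidal category of objects on the family that are constant along $B$, and prove that restriction to each fiber is an equivalence. We then compare the fibers of $\bG$ at $1$ and $0$ with $LG$ and $LG'$.

\subsection{Constant objects}
Call an object on a $k$-scheme \emph{constant} if it is the pullback of a constructible object $M$ of $D(k)$. We denote such a pullback again by $M$. By homotopy invariance, the constant objects on $\bbA^n\times B$ are stable under cones.

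Let $Y\subset\Fl_\ff$ be a closed $\bP_\ff$-stable union of finitely many cells, with structure map $q:Y\to B$. Let $\cC(Y)\subset D(Y)$ consist of the objects whose $*$-restriction to every cell is constant. Let $\cC(\Fl_\ff)$ be the union of these categories. The category $\cC(Y)$ is stable under tensor products. It is generated under cones by the objects $j_{w!}M$, where $j_w$ is the inclusion of $Y_w^\circ$. It follows that $q_!$ sends $\cC(Y)$ to constant objects. We define $\cC(Y_\lambda)$ in the same way for $\lambda\in B(k)$.

For an $\bI$-equivariant object $\cE$, let $\Av_s\cE$ be the pushforward of the twisted product $\one\,\widetilde\boxtimes\,\cE$ along $\bP_s\times^{\bI}\Fl_\ff\to\Fl_\ff$.

\begin{lemma}\label{stable}
We have the following.
\begin{enumerate}
\item If $\cE\in\cC(\Fl_\ff)$ is $\bI$-equivariant, then $\Av_s\cE\in\cC(\Fl_\ff)$.
\item The objects $b_{w*}M$ with $Y^\circ_w\subset Y$ lie in $\cC(Y)$ and generate it under cones.
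\item Let $\fg$ be another facet. If $\cF\in\cC(\Fl_\fg)$, and $\cE\in\cC(\Fl_\ff)$ is $\bP_\fg$-equivariant, then $\cF*\cE\in\cC(\Fl_\ff)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The object $\Av_s\cE$ is $\bI$-equivariant. By Proposition \ref{flag}(1), it is enough to show that its pullback along each section $n_w$ is constant. The fiber of $\bP_s\times^{\bI}\Fl_\ff$ over this section is $\bP_s/\bI=\bbP^1\times B$. Cut it into the three pieces
\[
g=1,\qquad g=n_s,\qquad g=x_\alpha(c)n_s\quad(c\ne0).
\]
On each piece, the twisted product is the pullback of $\cE$ along $g\mapsto g^{-1}n_w$. On the first two pieces this map lands in the cells of $w$ and $sw$ respectively. On the third it lands in the cell of $sw$ if $\alpha\ge0$ on $w\ff$, and in the cell of $w$ otherwise. This is the usual computation in a Tits system, carried out in each fiber. So the twisted product is constant on each piece. The pieces are $B$, $B$ and $\bbG_m\times B$, and (1) follows from proper base change and localization.

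(2) Let $\one_\tau$ be the unit object on the closed cell $Y_\tau^\circ$. Then $b_{w*}M=M\otimes\Av_{s_1}\cdots\Av_{s_r}\one_\tau$, which lies in $\cC(Y)$ by (1). By Proposition \ref{flag}(2), the cone of $j_{w!}M\to b_{w*}M$ is supported on smaller cells. We conclude by induction on $w$.

(3) By (2) we may take $\cF=b_{w*}M$. Then $\cF*\cE=M\otimes\Av_{s_1}\cdots\Av_{s_r}(\tau_*\cE)$. Since $\tau$ normalizes $\bI$ and permutes the cells, (1) applies.
\end{proof}

\begin{lemma}\label{nonequivariant}
For $\lambda\in B(k)$, the restriction functor $\cC(Y)\to\cC(Y_\lambda)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\cE\in\cC(Y)$, and let $q_w:Z_w\to B$ be the structure map. By adjunction,
\[
\Hom_Y(\cE,b_{w*}M)=\Hom_B(q_{w\sharp}b_w^*\cE,M).
\]
Since $b_w$ is proper and $q_w$ is smooth, this identification is compatible with restriction to the fiber at $\lambda$. By the projection formula, $q_{w\sharp}b_w^*\cE=q_!(\cE\otimes b_{w*}\one)(r)[2r]$, which is constant. By homotopy invariance, restriction to $\lambda$ is fully faithful on constant objects of $D(B)$. Together with Lemma \ref{stable}(2), this shows that our functor is fully faithful. Its image contains the generators $j_{w!}M$, so it is an equivalence.
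\end{proof}

Let $\cH_B$ be the category of $\bP_\ff$-equivariant objects on $\Fl_\ff$ whose underlying object lies in $\cC(\Fl_\ff)$. It contains the unit object, and by Lemma \ref{stable}(3) it is stable under convolution relative to $B$. Let $\cH_\lambda$ be the Hecke category of the fiber $(\bG_\lambda,\bP_{\ff,\lambda})$.

\begin{proposition}\label{equivariant}
For $\lambda\in B(k)$, the restriction functor $\cH_B\to\cH_\lambda$ is a monoidal equivalence.
\end{proposition}

\begin{proof}
The correspondence \eqref{conv} and its iterates commute with base change in $B$, so the functor is monoidal. To show that it is an equivalence, we may fix a support $Y$. Let $H$ be a quotient of $\bP_\ff$ of finite level through which it acts on $Y$. Let $h:H\to B$ be the structure map, and let $\mathrm{act},\mathrm{pr}:H\times_BY\to Y$ be the action and the projection.

We claim that $h_\sharp\one$ is constant, and that $\mathrm{act}_\sharp\,\mathrm{pr}^*$ preserves $\cC(Y)$. Let $H_\bI$ be the image of $\bI$ in $H$, with structure map $i:H_\bI\to B$. It is the product of a torus with an affine space over $B$, so $i_!\one$ is constant. The quotient $H/H_\bI$ is a finite union of cells $Y_{w'}^\circ$ of $\Fl_\fa$, and by Proposition \ref{flag}(1) the preimage of such a cell in $H$ is $Y_{w'}^\circ\times_BH_\bI$. This proves the first assertion. For the second we may take $\cE=j_{w!}M$, which is $\bI$-equivariant. The contribution of $Y_{w'}^\circ\times_BH_\bI$ to $\mathrm{act}_!\,\mathrm{pr}^*\cE$ is then $q^*i_!\one\otimes(j_{w'!}\one*\cE)$. This lies in $\cC(Y)$ by Lemma \ref{stable}(3), and the claim follows.

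The $H$-equivariant category is the totalization of the categories $D(H^n\times_BY)$. Let $p_0,\dots,p_n:H^n\times_BY\to Y$ be the vertex maps of this simplicial scheme. Let $\cC_n$ be the full subcategory spanned by the objects $p_j^*\cE$ with $\cE\in\cC(Y)$. The $\cC_n$ form a cosimplicial subcategory, whose totalization is the part of $\cH_B$ supported on $Y$. Define $\cC_{n,\lambda}$ in the same way. Every constructible equivariant object on $Y_\lambda$ is constant on the cells, by Proposition \ref{flag}(1). So the totalization of the $\cC_{n,\lambda}$ is the part of $\cH_\lambda$ supported on $Y_\lambda$.

It now suffices to prove that each functor $\cC_n\to\cC_{n,\lambda}$ is an equivalence. It is essentially surjective by Lemma \ref{nonequivariant}. For $\cE,\cF\in\cC(Y)$ we have
\[
\Hom(p_j^*\cE,p_l^*\cF)=\Hom_Y(p_{l\sharp}p_j^*\cE,\cF),
\]
compatibly with restriction. The object $p_{l\sharp}p_j^*\cE$ is $q^*(h_\sharp\one)^{\otimes n}\otimes\cE$ if $j=l$, and it is $q^*(h_\sharp\one)^{\otimes(n-1)}\otimes\mathrm{act}_\sharp\,\mathrm{pr}^*\cE$ otherwise. By the claim it lies in $\cC(Y)$. So full faithfulness also follows from Lemma \ref{nonequivariant}.
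\end{proof}

\subsection{The two distinguished fibers}
\begin{lemma}\label{ends}
There are monoidal equivalences $\cH_1\simeq\cH(G,\ff)$ and $\cH_0\simeq\cH(G',\ff)$ that do not change the underlying objects on the flag varieties.
\end{lemma}

\begin{proof}
We treat $G$; by Lemma \ref{torus}, the argument for $G'$ is the same. The group $G(F)$ is generated by the images of $G_\sco(F)$ and $T(F)$, and $P_\ff$ is generated by the images of $P_{\sco,\ff}$ and $(LT)^0$. Moreover, each component of $LG/P_\ff$ is a flag variety of $G_\sco$. It follows that $(LG_\sco\rtimes LT)/LT_\sco\to LG$ is an isomorphism on parahoric subgroups and on flag varieties, and hence an isomorphism. The map $LT\to\widetilde T_1$ therefore gives a homomorphism $\phi:LG\to\bG_1$. It sends $P_\ff$ to $\bP_{\ff,1}$ and induces an isomorphism of flag varieties.

Because of this isomorphism, the right-hand arrow of \eqref{conv} for $LG$ is the base change of the one for $\bG_1$, and likewise for its iterates. So $\phi^*:\cH_1\to\cH(G,\ff)$ is monoidal. It does not change underlying objects, so it commutes with the four functors attached to the inclusion of a locally closed union of orbits. By localization, it is enough to show that $\phi^*$ is an equivalence on each orbit.

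Let $Q_\sco$, $Q$ and $\widetilde Q$ be the stabilizers of $n_w$ in $P_{\sco,\ff}$, $P_\ff$ and $\bP_{\ff,1}$. Then $Q=Q_\sco\cdot(LT)^0$ and $\widetilde Q=Q_\sco\cdot\widetilde T_1^0$. The group $Q_\sco$ is connected, because $G_\sco$ is simply connected (see 5.2.9 of \cite{BT}). Its reductive quotient $\bar Q_\sco$ has $\bT^0_\sco$ as a maximal torus. The pro-unipotent radical of $(LT_\ad)^0$ acts trivially on $\bar Q_\sco$, since it is connected, pro-unipotent, and centralizes this torus. Hence $Q$ and $\widetilde Q$ both surject onto
\[
\bar Q=(\bar Q_\sco\rtimes\bT^0)/\bT^0_\sco ,
\]
compatibly with $\phi$. In each case the kernel is generated by the pro-unipotent radicals of the two factors, so it is connected and pro-unipotent. Both equivariant categories on the orbit are therefore identified with the $\bar Q$-equivariant category of a point.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}
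After conjugation we may assume that $\ff$ lies in the closure of $\fa$. Proposition \ref{equivariant} and Lemma \ref{ends} give monoidal equivalences
\[
\cH(G,\ff)\xleftarrow{\ \sim\ }\cH_1\xleftarrow{\ \sim\ }\cH_B\xrightarrow{\ \sim\ }\cH_0\xrightarrow{\ \sim\ }\cH(G',\ff).
\]
An object of $\cH_B$ is constant along each section $n_w$, which gives the assertion about stalks. Each $\bP_\ff$-orbit is a locally closed union of cells. The extension by zero of its unit object lies in $\cH_B$, and restricts to the corresponding object in each fiber.\qed

\begin{corollary}
With coefficients in $\mathbb F_\ell$ or $\bbQ_\ell$, the equivalence of Theorem \ref{main} is exact for the perverse $t$-structures. In particular, the intersection complexes of corresponding Schubert varieties for $G$ and $G'$ have isomorphic stalks.
\end{corollary}

\begin{proof}
Corresponding orbits have the same dimension, and the equivalence preserves stalks. So it preserves the subcategory ${}^pD^{\le0}$, which determines the $t$-structure. It therefore matches the simple perverse sheaves having corresponding supports.
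\end{proof}

\end{document}
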